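# GLOBAL STABILITY AND OPTIMALITY OF THE MINIMUM-ENERGY ATTITUDE FILTER

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In this work, the geometric approximate minimum-energy (GAME) attitude filter, with a scalar weight for each sensor, is shown to be globally stable and optimal in a worst-case sense. The filter was derived as a second-order approximation to a Hamilton-Jacobi-Bellman equation on $\mathrm{SO}(3)$, and its stability has been an open question. It is identified here with the lowest eigenvector of a matrix flow that exists for all time. The original filter equations are free of singularities for almost every initial estimate and gain, and the flow continues them through the remaining cases. It is then shown that the error ellipsoid of the linearized Kalman filter bounds the true nonlinear error, for arbitrary motion, initial error and measurement noise. No estimator satisfies this bound with a smaller ellipsoid. Global exponential convergence and input-to-state stability follow under an excitation condition that every robust estimator needs, and that a single moving reference direction can satisfy. The distance from the exact minimum-energy cost is bounded uniformly in time. A discretization is given that retains the error and stability bounds at any sampling period.

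## 1 INTRODUCTION

Attitude estimation from rate gyros and vector measurements is required on nearly every spacecraft, aerial vehicle and underwater vehicle. An estimator should recover from large errors, and it should suppress noise as well as the sensors allow. For linear systems, the Kalman filter does both. On the rotation group $\mathrm{SO}(3)$, the two goals have been pursued by different methods.

Nonlinear observers address the first goal. The complementary filter [12] and the variational estimator [8, 9] are designed for almost global convergence, and time-varying reference directions are treated in [18]. Global convergence is obtained in [2, 22] by using internal states outside $\mathrm{SO}(3)$. Filters with Riccati gains address the second goal. These include the multiplicative and invariant extended Kalman filters [11, 1] and recent Riccati observers [13], whose guarantees are local. A Kalman filter can be linearized about a globally convergent observer [6], but its optimality is then again a small-error property. The exact Bayesian filter has an infinite-dimensional estimation algebra on every closed manifold [10].

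The deterministic counterpart of the Bayesian filter is Mortensen's minimum-energy estimator [15], which requires solving a Hamilton-Jacobi-Bellman (HJB) equation. Truncating this equation at second order gives the GAME filter of Zamani, Trumpf and Mahony [23, 24], extended to Lie groups in [16]. Izadi's dissertation [8] takes two shortcomings of this filter as a principal motivation: its optimality is only approximate, and it has no stability proof. The dissertation also reports simulations in which the filter becomes singular. The question is thus whether a finite-dimensional attitude filter can have both global stability and a global optimality guarantee.

It is shown here that the GAME filter itself has both. Let $\phi$ and $n$ be the principal angle and axis of the attitude estimation error. Let $\Lambda^{-1}$ be the Kalman covariance of the linearized problem, and let $\mathcal E$ be the energy of the initial and measurement errors. The central result is

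$$
\sin^2\!\big(\min\{\phi,\pi/2\}\big)\; n^{\mathrm T}\Lambda\, n\;\le\;2\mathcal E ,
$$

with no smallness assumption of any kind. The filter has the following properties:

1. It extends to a flow defined for all time, and its singular initial data have measure zero (Proposition 3.1).
2. It satisfies the inequality above, and no estimator can improve the matrix $\Lambda$ (Theorems 4.1 and 4.2).
3. It is globally exponentially stable and input-to-state stable under persistent excitation, which is also necessary (Theorem 5.1 and Proposition 5.1).
4. Its cost approaches Mortensen's optimum as the errors decrease, uniformly over the length of the record (Theorem 6.1).
5. Properties 2 and 3 survive sampling (Theorem 7.1).

Several ingredients come from earlier work. Completing the square with a trigonometric storage function is due to Coote et al. [5] and Zamani et al. [23], whose optimality gap appears again in Section 6. Minimizing Wahba's cost [20] by a $4\times4$ eigenproblem is Davenport's q-method, and a recursive version is given by Shuster [17]. Linear quaternion measurements are used in [4]. The closest work is that of van Goor and Mahony [19], who solve a minimum-energy problem exactly after relaxing the trajectories to $\mathbb R^4$. They do not prove a stability theorem or a bound on the attitude error. The two-point lower bound in Section 4.2 is a standard device of optimal recovery [14]. The new steps are the global continuation of the GAME filter, the comparison with the linearized problem, and the reflection argument that makes this comparison sharp.

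The weights are taken to be isotropic for each sensor, as in the simulations of [8], and gyro bias is not estimated. The estimate is not claimed to coincide with Mortensen's.

## 2 MEASUREMENT MODEL AND FILTER EQUATIONS

### 2.1 Measurement Model

Let $R\in\mathrm{SO}(3)$ map the body frame to the inertial frame, and let $\Omega$ be the body angular velocity. Finitely many known inertial vectors $e_j(t)$ are measured in the body frame as $u_j(t)$, with weights $k_j(t)\ge0$. The kinematics and the normalized measurement errors $w,\nu_j$ are given by

$$
\dot R=R\Omega^\times,\qquad \Omega^m=\Omega+\sigma w,\qquad \nu_j=\sqrt{k_j}\,(u_j-R^{\mathrm T}e_j), \tag{1}
$$

where $\sigma>0$ and $\Omega^\times v=\Omega\times v$. A sensor that is unavailable has $k_j=0$. All signals are measurable and locally bounded, and differential relations hold almost everywhere. No dynamics model or noise statistics are used.

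Wahba's cost, the noise power and the noise energy are

$$
\mathcal U_t(R)=\tfrac12\sum_jk_j|u_j-R^{\mathrm T}e_j|^2,\qquad
\eta=\tfrac12|w|^2+\tfrac12\sum_j|\nu_j|^2,\qquad
\mathcal N(s,t)=\int_s^t\eta .
$$

### 2.2 The GAME Filter

Let $\hat u_j=\hat R^{\mathrm T}e_j$. With the weights above, the filter of [24], as stated in Section 5.2.1 of [8], reduces to

$$
\dot{\hat R}=\hat R(\Omega^m-P\ell)^\times,\qquad
\dot P=\sigma^2I+Pa^\times-a^\times P-P\Gamma P, \tag{2}
$$

where

$$
a=\Omega^m-\tfrac12P\ell,\qquad
\ell=\sum_jk_j\,\hat u_j\times u_j,\qquad
\Gamma=\sum_jk_j\Big[(u_j^{\mathrm T}\hat u_j)I-\tfrac12\big(u_j\hat u_j^{\mathrm T}+\hat u_ju_j^{\mathrm T}\big)\Big].
$$

The initial values are $\hat R_0\in\mathrm{SO}(3)$ and $P_0>0$. Note that $\Gamma$ can be indefinite when the error is large, so that $P$ can escape in finite time.

The estimation error is $Q=R\hat R^{\mathrm T}$, with principal angle $\phi\in[0,\pi]$ and unit axis $n$. Let $\epsilon_0$ be the axis of $\hat R_0^{\mathrm T}R(0)$ multiplied by the sine of half its angle. The total error energy is

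$$
\mathcal E(t)=2\epsilon_0^{\mathrm T}P_0^{-1}\epsilon_0+\mathcal N(0,t). \tag{3}
$$

If $P_0=\lambda_0^{-1}I$, the first term equals $\lambda_0(1-\cos\phi(0))$.

### 2.3 The Linearized Problem

Define $M=\sum_jk_j(|e_j|^2I-e_je_j^{\mathrm T})$ and $\lambda_0=\lambda_{\min}(P_0^{-1})$, and let

$$
\dot\Lambda=M-\sigma^2\Lambda^2,\qquad \Lambda(0)=\lambda_0I. \tag{4}
$$

This is the information matrix of the Kalman filter for the linearization of (1) in the inertial frame. It does not depend on the motion or the measured values. For a Lipschitz path $x:[0,t]\to\mathbb R^3$, set

$$
J(x)=\tfrac12\lambda_0|x(0)|^2+\tfrac12\int_0^t\big(\sigma^{-2}|\dot x|^2+x^{\mathrm T}Mx\big)\,ds .
$$

Differentiating $x^{\mathrm T}\Lambda x$ gives the classical identity (see [21])

$$
J(x)=\tfrac12x(t)^{\mathrm T}\Lambda(t)x(t)+\frac1{2\sigma^2}\int_0^t|\dot x-\sigma^2\Lambda x|^2\,ds. \tag{5}
$$

Thus $\frac12x(t)^{\mathrm T}\Lambda(t)x(t)$ is the minimum of $J$ for a given endpoint. Dropping the term containing $M$ from $J$ shows that $\Lambda(t)\ge\lambda_0(1+\sigma^2\lambda_0t)^{-1}I$.

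## 3 THE FILTER AS A GLOBALLY DEFINED MATRIX FLOW

### 3.1 Wahba's Cost as a Quadratic Form

Identify $\mathbb R^4$ with the quaternions and $\mathbb R^3$ with the pure quaternions. The conjugate and vector part of $p$ are denoted $\bar p$ and $\operatorname{vec}p$. A unit quaternion $q$ represents the rotation $Rv=qv\bar q$, and the kinematics becomes $\dot q=\frac12q\Omega$.

Define a positive semi-definite matrix $A(t)$ and a skew-symmetric matrix $\Xi(t)$ by

$$
p^{\mathrm T}Ap=\tfrac12\sum_jk_j|e_jp-pu_j|^2,\qquad \Xi p=\tfrac12p\,\Omega^m .
$$

Then $q^{\mathrm T}Aq=\mathcal U_t(R)$. The filter below uses only quadratic forms. It therefore does not distinguish $q$ from $-q$ and cannot unwind.

### 3.2 Continuation of the Filter Equations

Consider the equation on symmetric $4\times4$ matrices

$$
\dot G=\Xi G-G\Xi+A-\tfrac12\sigma^2H^2,\qquad H=G-mI,\quad m=\lambda_{\min}(G). \tag{6}
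$$

Its right-hand side is locally Lipschitz in $G$, and is unchanged when a multiple of $I$ is added to $G$. Let $\hat q(t)$ be any unit vector in $\ker H(t)$. Let $\gamma(t)\ge0$ be the second smallest eigenvalue of $H(t)$, counted with multiplicity.

The gyro signal can be removed by a change of frame. Let $\dot g=\frac12g\Omega^m$ with $g(0)=1$. Replace $q,\hat q,u_j,w$ by $q\bar g,\ \hat q\bar g,\ gu_j\bar g,\ gw\bar g$, and conjugate $G$ by the orthogonal map $p\mapsto p\bar g$. This preserves $Q$, $\eta$, $M$ and the eigenvalues of $G$, and gives the same problem with $\Omega^m=0$.

**Lemma 3.1.** *Every solution of (6) exists for all $t\ge0$, and $\dot m=\hat q^{\mathrm T}A\hat q\ge0$.*

*Proof:* Take $\Omega^m=0$. The function $m$ is locally Lipschitz. For fixed $t$, the non-negative function $s\mapsto\hat q(t)^{\mathrm T}G(s)\hat q(t)-m(s)$ vanishes at $s=t$. Its derivative there is zero whenever it exists, so $\dot m=\hat q^{\mathrm T}\dot G\hat q=\hat q^{\mathrm T}A\hat q$. Consequently $m(0)I\le G(t)\le G(0)+\int_0^tA$, which excludes escape in finite time. $\square$

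A triple $(\hat R,P,m)$ with $P>0$ determines a matrix $G$ through

$$
p^{\mathrm T}Gp=m|p|^2+2\epsilon^{\mathrm T}P^{-1}\epsilon,\qquad \epsilon=\operatorname{vec}(\bar{\hat q}\,p), \tag{7}
$$

where $\hat q$ represents $\hat R$. This is a diffeomorphism onto the set of symmetric matrices with $\gamma>0$, and $\gamma=2/\|P\|$.

**Proposition 3.1.** *Let $G$ solve (6), with $G(0)$ corresponding to $(\hat R_0,P_0,0)$. The solution of (2) is related to $G$ by (7), and it exists until the first time, if any, at which $\gamma=0$. For any fixed measurements, it exists for all $t\ge0$ for almost every $(\hat R_0,P_0)$.*

*Proof:* Take a solution of (2), set $\Pi=P^{-1}$ and $m=\int_0^t\mathcal U_s(\hat R)\,ds$, and define a matrix by (7). Let $p$ be a unit solution of $\dot p=\Xi p$, and write $\bar{\hat q}p=r_0+\epsilon$. Equations (2) give

$$
\dot\epsilon=-a\times\epsilon+\tfrac12r_0P\ell,\qquad
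\dot\Pi=-\sigma^2\Pi^2+\Pi a^\times-a^\times\Pi+\Gamma .
$$

The terms containing $a$ cancel in the derivative

$$
\frac{d}{dt}\,2\epsilon^{\mathrm T}\Pi\epsilon=2r_0\,\epsilon^{\mathrm T}\ell+2\epsilon^{\mathrm T}\Gamma\epsilon-2\sigma^2|\Pi\epsilon|^2 .
$$

The rotation represented by $p$ is $\hat R\,(I+2r_0\epsilon^\times+2(\epsilon^\times)^2)$. Substituting this into Wahba's cost gives the exact expansion

$$
p^{\mathrm T}Ap=\mathcal U_t(\hat R)+2r_0\,\epsilon^{\mathrm T}\ell+2\epsilon^{\mathrm T}\Gamma\epsilon .
$$

Since $|Hp|=2|\Pi\epsilon|$, it follows that $\frac d{dt}p^{\mathrm T}Gp=p^{\mathrm T}Ap-\frac12\sigma^2|Hp|^2$. As $p$ is arbitrary, this is (6). By uniqueness, the matrix defined by (7) is the solution in the statement.

On a compact time interval with $\gamma>0$, the pair $(\hat R,P)$ remains in a compact set on which $P>0$. Hence the solution of (2) ends only when $\gamma$ reaches zero, and then $\|P\|\to\infty$.

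A matrix with $\gamma=0$ is specified by its smallest eigenvalue, a two-dimensional eigenspace, and a symmetric form on the orthogonal plane. These matrices therefore lie in the smooth image of a manifold of dimension $1+4+3=8$. The map sending $(t,G(t))$ to $G(0)$ is locally Lipschitz on its open domain. The initial matrices that ever reach $\gamma=0$ thus lie in a locally Lipschitz image of a nine-dimensional manifold, which is a null set in $\mathbb R^{10}$. This set is invariant under adding multiples of $I$. Fubini's theorem in the coordinates (7) completes the proof. $\square$

From now on, *the filter* means (6) with $m(0)=0$, and $\hat R(t)$ is the rotation represented by $\hat q(t)$. All bounds hold for every choice of $\hat q$ when $\gamma=0$. The proofs are written in the frame where $\Omega^m=0$.

### 3.3 Energy Balance

For a Lipschitz path $p:[0,t]\to\mathbb R^4$, not necessarily of unit length, define the action

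$$
\mathcal J(p)=p(0)^{\mathrm T}H(0)p(0)+\int_0^t\Big(\frac2{\sigma^2}|\dot p|^2+p^{\mathrm T}Ap\Big)ds .
$$

For the true attitude $q$, one has $|\dot q|=\sigma|w|/2$, and so $\mathcal J(q)=\mathcal E(t)$. Completing the square in (6) gives, for every path,

$$
\frac d{ds}\,p^{\mathrm T}Hp+\dot m|p|^2=\frac2{\sigma^2}|\dot p|^2+p^{\mathrm T}Ap-\frac2{\sigma^2}\Big|\dot p-\frac{\sigma^2}2Hp\Big|^2. \tag{8}
$$

**Lemma 3.2.** *Along the true attitude, $S=q^{\mathrm T}Hq$ satisfies*

$$
\dot S+\dot m\le\eta-\tfrac12\sigma^2S^2,\qquad
\dot S\le2\eta-\tfrac14\sigma^2|Hq|^2. \tag{9}
$$

*In particular, $m(t)\le q(t)^{\mathrm T}G(t)q(t)\le\mathcal E(t)$.*

*Proof:* Since $q^{\mathrm T}\dot q=0$, the component of $\dot q-\frac12\sigma^2Hq$ along $q$ is $-\frac12\sigma^2S$. The first inequality follows from (8), and integrating it gives the last assertion. For the second inequality, use $\dot m\ge0$ and $2\dot q^{\mathrm T}Hq\le|w|^2+\frac14\sigma^2|Hq|^2$ in

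$$
\dot S=2\dot q^{\mathrm T}Hq-\tfrac12\sigma^2|Hq|^2+q^{\mathrm T}Aq-\dot m .\qquad\square
$$

**Lemma 3.3.** *Every unit quaternion $p_*$ is the endpoint of a path $p$ on $[0,t]$ with $|p|\le1$ and $\mathcal J(p)\le p_*^{\mathrm T}G(t)p_*$.*

*Proof:* Solve $\dot p=\frac12\sigma^2Hp$ backward from $p(t)=p_*$. Since $H\ge0$, the norm $|p|$ is non-decreasing, so $|p|\le1$. The last term of (8) vanishes. Hence

$$
\mathcal J(p)=p_*^{\mathrm T}H(t)p_*+\int_0^t\dot m|p|^2ds\le p_*^{\mathrm T}H(t)p_*+m(t).\qquad\square
$$

## 4 GLOBAL OPTIMALITY OF THE FILTER

### 4.1 A Global Bound on the Estimation Error

The next lemma shows that two paths which both explain the measurements must be close in the sense of the linearized problem. The measured values cancel from the comparison.

**Lemma 4.1.** *Let $p_*$ be a unit quaternion and $x_*=\operatorname{vec}(p_*\bar q(t))$. Then*

$$
\sqrt{2x_*^{\mathrm T}\Lambda(t)x_*}\le\sqrt{p_*^{\mathrm T}G(t)p_*}+\sqrt{\mathcal E(t)}. \tag{10}
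$$

*Proof:* Let $p$ be the path of Lemma 3.3, and set $z=p\bar q$ and $x=\operatorname{vec}z$. Since $|p|\le1$ and $|q|=1$,

$$
|\dot x|\le|\dot p|+|\dot q|. \tag{11}
$$

For each sensor,

$$
2e_j\times x=e_jz-ze_j=(e_jp-pu_j)\bar q+p(u_j\bar q-\bar qe_j).
$$

The conjugate of $u_j\bar q-\bar qe_j$ is $e_jq-qu_j$. Therefore

$$
2|e_j\times x|\le|e_jp-pu_j|+|e_jq-qu_j|. \tag{12}
$$

At the initial time, write $p\bar{\hat q}=b_0+b$ and $\hat q\bar q=c_0+c$, with $b,c$ pure. Then $x(0)=b_0c+\operatorname{vec}\big(b(c_0+c)\big)$, so $|x(0)|\le|b|+|c|$. Here $|b|$ and $|c|$ are the lengths of the components of $p(0)$ and $q(0)$ orthogonal to $\hat q(0)$. On that orthogonal complement, $H(0)\ge2\lambda_0I$. Thus

$$
\sqrt{2\lambda_0}\,|x(0)|\le\sqrt{p(0)^{\mathrm T}H(0)p(0)}+\sqrt{q(0)^{\mathrm T}H(0)q(0)}. \tag{13}
$$

Note that $x^{\mathrm T}Mx=\sum_jk_j|e_j\times x|^2$. Minkowski's inequality applied to (11)–(13) yields

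$$
2\sqrt{J(x)}\le\sqrt{\mathcal J(p)}+\sqrt{\mathcal J(q)} .
$$

Now apply (5) on the left and Lemma 3.3 on the right. $\square$

**Theorem 4.1.** *Let $\bar\phi=\min\{\phi,\pi/2\}$. For every motion, initial estimate, measurement error and time,*

$$
\sin^2\bar\phi(t)\;\,n(t)^{\mathrm T}\Lambda(t)\,n(t)\le2\mathcal E(t). \tag{14}
$$

*Further, if $\Lambda(t)\ge\lambda I$ and $2\mathcal E(t)<\lambda$, then*

$$
\gamma(t)\ge2\big(\lambda-\sqrt{2\lambda\mathcal E(t)}\big)>0. \tag{15}
$$

*In particular, equations (2) have no singularity as long as $2\mathcal E<\lambda_{\min}(\Lambda)$.*

*Proof:* Choose the sign of $\hat q$ so that $q=\exp(\frac\phi2n)\hat q$. For $0\le\theta\le\phi$, let

$$
p_\theta=\exp(-\theta n)q=\cos\big(\tfrac\phi2-\theta\big)\hat q+\sin\big(\tfrac\phi2-\theta\big)n\hat q .
$$

This arc runs from the true attitude, through the estimate, to the mirror image of the true attitude. Since $H\hat q=0$ and $|\frac\phi2-\theta|\le\frac\phi2\le\frac\pi2$,

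$$
p_\theta^{\mathrm T}Gp_\theta=m+\sin^2\big(\tfrac\phi2-\theta\big)\,(n\hat q)^{\mathrm T}H(n\hat q)\le q^{\mathrm T}Gq\le\mathcal E .
$$

Also $\operatorname{vec}(p_\theta\bar q)=-n\sin\theta$. Applying (10) with $\theta=\bar\phi$ gives (14).

For (15), choose a unit vector $p_*$ orthogonal to $q$ in the span of the two lowest eigenvectors of $G$. Then $|x_*|=1$ and $p_*^{\mathrm T}Gp_*\le m+\gamma\le\mathcal E+\gamma$. By (10), $\sqrt{2\lambda}\le\sqrt{\mathcal E+\gamma}+\sqrt{\mathcal E}$, which rearranges to (15). $\square$

*Remark 4.1.* These proofs require only that $H(0)\ge0$ have the null vector $\hat q(0)$, and that $0\le2\lambda_0\le\gamma(0)$. They can therefore be restarted at any time $t_0$. Lemma 3.2 and Theorem 4.1 then hold with $\Lambda(t_0)=0$, with $m$ replaced by $m-m(t_0)$, and with $\mathcal E(t)$ replaced by $S(t_0)+\mathcal N(t_0,t)$.

### 4.2 Limits on the Performance of Any Estimator

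By an *estimator* is meant any map from the measurements on $[0,t]$ to $\mathrm{SO}(3)$. It need not be continuous, recursive or finite-dimensional. The functions $e_j,k_j$ and the values $\hat R_0,P_0$ are fixed and known to it.

**Lemma 4.2.** *Let $x:[0,t]\to\mathbb R^3$ be Lipschitz, and suppose that $P_0=\lambda_0^{-1}I$ or $x(0)=0$. There are two motions $R_\pm$ with identical measurements, each with $\mathcal E(t)\le J(x)$, such that $R_+R_-^{\mathrm T}=\exp(2x^\times)$.*

*Proof:* Take $R_\pm=\exp(\pm x^\times)\hat R_0$, $\Omega^m=0$ and $u_j=\frac12(R_++R_-)^{\mathrm T}e_j$. The differential of the exponential map of $\mathrm{SO}(3)$ has norm at most one, so $\sigma|w|\le|\dot x|$. By Rodrigues' formula,

$$
|\nu_j|=\sqrt{k_j}\,\frac{|\sin|x||}{|x|}\,|e_j\times x|\le\sqrt{k_j}\,|e_j\times x| .
$$

The initial term in (3) is $2\lambda_0\sin^2(|x(0)|/2)\le\frac12\lambda_0|x(0)|^2$. Adding these contributions proves the claim. $\square$

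**Theorem 4.2.** *Let $P_0=\lambda_0^{-1}I$ and fix $t$.*

*(i) If an estimator satisfies (14) for all motions and measurement errors, with a matrix $\Lambda'>0$ in place of $\Lambda(t)$, then $\Lambda'\le\Lambda(t)$.*

*(ii) Let $r=\sqrt{2\delta/\lambda_{\min}(\Lambda(t))}$. Over all cases with $\mathcal E(t)\le\delta$, the largest error angle of any estimator is at least $\min\{r,\pi/2\}$. That of the GAME filter is at most $\arcsin r$ when $r<1$.*

*Proof:* For (i), fix $v\in\mathbb R^3$ and apply Lemma 4.2 to the minimizer of $J$ that ends at $\varepsilon v$. Both motions have energy at most $\frac12\varepsilon^2v^{\mathrm T}\Lambda v$, and both receive the same estimate. By hypothesis, their error angles $\phi_\pm$ are $O(\varepsilon)$. Since $Q_+Q_-^{\mathrm T}=\exp(2\varepsilon v^\times)$,

$$
2\varepsilon v=n_+\sin\phi_+-n_-\sin\phi_-+O(\varepsilon^2).
$$

Take the norm defined by $\Lambda'$, use the hypothesis, divide by $2\varepsilon$ and let $\varepsilon\to0$. This gives $v^{\mathrm T}\Lambda'v\le v^{\mathrm T}\Lambda v$.

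For (ii), take the minimizer ending at a lowest eigenvector of $\Lambda(t)$ of length $\min\{r,\pi/2\}$. The two motions have energy at most $\delta$ and end at twice this angle from each other. The triangle inequality gives the lower bound. The upper bound is (14). $\square$

The worst-case error of the filter is therefore within the factor $\arcsin(r)/r$ of the best possible. This excess is about 0.5% for errors of $10^\circ$. The factor never exceeds $\pi/2$ for $r<1$, and for $r\ge1$ the trivial bound $\phi\le\pi$ gives the factor $\pi$.

*Remark 4.2.* The sine in (14) cannot be replaced by a larger function on $[0,\pi/2]$. Take $x\equiv\theta n$ in Lemma 4.2 and let $\sigma,\lambda_0\to0$. Then $\Lambda(t)\to\int_0^tM$, while the energy of both motions tends to $\frac12\sin^2\theta\;n^{\mathrm T}(\int_0^tM)n$. For $M$ proportional to $I$, every estimator thus attains or exceeds the bound (14) in this limit.

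## 5 STABILITY AND ROBUSTNESS OF THE FILTER

### 5.1 Global Exponential Stability

**Assumption 5.1.** There are $T,\mu,\bar\mu>0$ such that, for all $t\ge0$,

$$
\int_t^{t+T}M\,ds\ge\mu I,\qquad \int_t^{t+T}\operatorname{trace}M\,ds\le\bar\mu .
$$

This holds for two fixed non-collinear directions with constant positive weights. It also allows a single direction that keeps turning, and intermittent measurements. Define

$$
\lambda=\frac{\mu}{1+\sigma^2\bar\mu T},\qquad c=\frac{\sigma^2\lambda}4,\qquad T_*=T+\frac{32}{\sigma^2\lambda},\qquad D(t)=\int_0^te^{-c(t-s)}\eta(s)\,ds .
$$

**Theorem 5.1.** *Under Assumption 5.1, for every motion, initial estimate and measurement error,*

$$
\lambda\sin^2\frac{\phi(t)}2\le e^{cT_*}\Big[e^{-ct}\min\Big\{S(0),\frac\lambda{16}\Big\}+21D(t)\Big],\qquad t\ge T_*. \tag{16}
$$

*Consequently, there is a constant $C$, depending only on $\sigma,T,\mu,\bar\mu,\|P_0\|$ and $\|P_0^{-1}\|$, such that*

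$$
\sin^2\frac{\phi(t)}2\le C\Big[e^{-ct}\sin^2\frac{\phi(0)}2+D(t)\Big],\qquad t\ge0. \tag{17}
$$

*Proof:* First, the solution of (4) restarted from zero at time $t-T$ satisfies $\Lambda(t)\ge\lambda I$. To see this, let $x$ be a path on $[t-T,t]$, and use $L^2$ norms on that interval. Since $|x(s)-x(t)|\le\sqrt T\|\dot x\|$,

$$
\sqrt\mu\,|x(t)|\le\|M^{1/2}x\|+\sqrt{\bar\mu T}\,\|\dot x\|\le\sqrt{1+\sigma^2\bar\mu T}\,\sqrt{2J(x)} .
$$

The claim follows from (5).

Next, $S$ becomes small in a time that does not depend on its initial value. For $s\ge s_0$, set $y(s)=S(s)-\mathcal N(s_0,s)$. By (9), $y$ is non-increasing, and $\dot y\le-\frac12\sigma^2y^2$ while $y>0$. Hence

$$
S(s)\le\frac{2}{\sigma^2(s-s_0)}+\mathcal N(s_0,s). \tag{18}
$$

For $t\ge T_*$, write $N(t)=\mathcal N(t-T_*,t)$. Using (18) with $s_0=t-T_*$ and $s=t-T$ gives

$$
S(t)\le S(t-T)+\mathcal N(t-T,t)\le\frac\lambda{16}+N(t). \tag{19}
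$$

There are two cases.

If $N(t)\le\lambda/16$, the energy restarted at $t-T$ is at most $\lambda/8$. By (15) and Remark 4.1, $\gamma(t)\ge\lambda$. Therefore $|Hq|^2\ge\lambda S$ and $S\ge\lambda\sin^2(\phi/2)$, and (9) gives $\dot S\le-cS+2\eta$.

If $N(t)>\lambda/16$, then $S\le2N$ by (19). In addition, $\dot S\le2\eta$ and $\lambda\sin^2(\phi/2)\le16N$.

In both cases,

$$
\dot S\le-cS+2\eta+2cN,\qquad \lambda\sin^2\frac\phi2\le S+16N. \tag{20}
$$

By (9) and (19), $S(T_*)\le\min\{S(0),\lambda/16\}+N(T_*)$. Each of the quantities

$$
N(t),\qquad e^{-c(t-T_*)}N(T_*),\qquad c\int_{T_*}^te^{-c(t-s)}N(s)\,ds
$$

is at most $e^{cT_*}D(t)$, the last by Fubini's theorem. Integrating (20) from $T_*$ now gives (16).

For $t\le T_*$, inequality (14) and the lower bound on $\Lambda$ in Section 2.3 give

$$
\sin^2\frac\phi2\le\sin^2\bar\phi\le2\big(\|P_0\|+\sigma^2T_*\big)\big(S(0)+e^{cT_*}D(t)\big).
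$$

Since $S(0)\le2\|P_0^{-1}\|\sin^2(\phi(0)/2)$, this and (16) imply (17). $\square$

Without noise, the error converges exponentially from every initial attitude, including errors of $180^\circ$. With bounded noise, its ultimate bound is proportional to the noise amplitude. An uncompensated gyro bias is a special case of such noise.

This does not conflict with the topological obstruction of [3]. The state of (6) lies in a vector space, and the estimate may jump when $\gamma=0$. The singularities of (2) are the means by which the filter avoids the obstruction.

### 5.2 Necessity of the Excitation Condition

**Proposition 5.1.** *Suppose the first inequality in Assumption 5.1 fails for every choice of $T,\mu>0$. Then, for every estimator, there are motions with $R(0)=\hat R_0$ and arbitrarily small noise energy for which the error reaches $\pi/2$.*

*Proof:* For each $T$ there are a time $t_0$ and a unit vector $n$ with $\int_{t_0}^{t_0+T}n^{\mathrm T}Mn\,ds\le1/T$. Let $x=0$ up to $t_0$, and $x(s)=\frac{\pi}{2T}(s-t_0)n$ on $[t_0,t_0+T]$. Then $J(x)=O(1/T)$. The two motions of Lemma 4.2 end at an angle $\pi$ from each other, so one of them has error at least $\pi/2$. $\square$

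Thus, for bounded reference vectors and weights, the GAME filter satisfies an estimate of the form (17) whenever any estimator does.

## 6 COMPARISON WITH THE EXACT MINIMUM-ENERGY FILTER

Mortensen's value function $V_t(R)$ is the least error energy of a motion that explains the measurements and ends at $R$. Equivalently, it is the infimum of $\mathcal J$ over unit paths whose endpoint represents $R$. The exact minimum-energy estimate minimizes $V_t$. The following result bounds the loss incurred by using $\hat R$ instead, in terms of signals that the filter already computes.

**Theorem 6.1.** *For all measurements, $m(t)\le\inf V_t$. Suppose that $\gamma\ge\gamma_*>0$ on $[0,t]$, and define*

$$
\kappa=\frac{\sigma^2\gamma_*}4,\qquad
\rho=\frac1{\gamma_*}\sup_{0\le s\le t}\int_s^te^{-\kappa(r-s)}\,\mathcal U_r(\hat R(r))\,dr .
$$

*If $\rho<1/4$, then*

$$
V_t(\hat R(t))\le(1+2\rho)\,m(t)\le(1+2\rho)\inf V_t. \tag{21}
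$$

*Under Assumption 5.1, if $S(0)\le\delta^2$ and $\eta\le\delta^2$ with $\delta$ sufficiently small, then (21) holds with $\rho=O(\delta^2)$ uniformly in $t$.*

*Proof:* Integrating (8) along any unit path gives $\mathcal J(p)\ge m(t)$.

For the upper bound, solve $\dot p=\frac12\sigma^2(H-ZI)p$ backward from $p(t)=\hat q(t)$, where $Z=p^{\mathrm T}Hp$. This path has unit length, and (8) gives

$$
\mathcal J(p)=m(t)+\frac{\sigma^2}2\int_0^tZ^2ds,\qquad
\dot Z=\frac{\sigma^2}2|Hp|^2-\sigma^2Z^2+p^{\mathrm T}Ap-\dot m .
$$

Since $|Hp|^2\ge\gamma_*Z$, one has $\dot Z\ge\kappa Z-\dot m$ wherever $Z\le\gamma_*/4$. Integrating backward from $Z(t)=0$ gives

$$
Z(s)\le\int_s^te^{-\kappa(r-s)}\dot m(r)\,dr\le\rho\gamma_* .
$$

As $\rho<1/4$, continuity extends this inequality to all of $[0,t]$. It also gives $\int_0^tZ\,ds\le m(t)/\kappa$. Hence $\frac12\sigma^2\int_0^tZ^2ds\le2\rho\,m(t)$, which proves (21).

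For the last assertion, (9) and (20) give $S=O(\delta^2)$ uniformly in time. For small $\delta$, inequality (15) bounds $\gamma$ below on $[0,T_*]$, and the first case in the proof of Theorem 5.1 does so afterward. Finally, (9) gives $m(r)-m(s)\le S(s)+\delta^2(r-s)$. Integration by parts in the definition of $\rho$ yields $\rho=O(\delta^2)$. $\square$

## 7 DISCRETIZATION FOR COMPUTER IMPLEMENTATION

Let vector measurements arrive at times $0<t_1<t_2<\cdots$ with no finite accumulation point. Set $t_0=0$ and $h_i=t_{i+1}-t_i$. Let $A_i$ and $M_i$ be formed from the sample at $t_i$, as in Sections 3.1 and 2.3. Let $F_i$ be right multiplication by the quaternion obtained by integrating $\Omega^m$ over $[t_i,t_{i+1}]$. Starting from $H_0=H(0)$, the discrete-time filter is

$$
\begin{aligned}
K_{i+1}&=F_iH_i\big(I+\tfrac12\sigma^2h_iH_i\big)^{-1}F_i^{\mathrm T}+A_{i+1},\\
H_{i+1}&=K_{i+1}-\lambda_{\min}(K_{i+1})I,\qquad \hat q_{i+1}\in\ker H_{i+1}.
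\end{aligned}\tag{22}
$$

Between samples, the estimate follows the gyros. Each step requires one $4\times4$ inversion and one symmetric eigenproblem, and the estimate always lies on $\mathrm{SO}(3)$.

**Theorem 7.1.** *Theorems 4.1, 4.2 and 5.1 and Proposition 5.1 hold for (22), without restriction on the $h_i$. Here every time integral of $M$ or of $\sum_j|\nu_j|^2$ is replaced by the corresponding sum over samples in a half-open interval $(s,t]$, and $\Lambda$ jumps by $M_i$ at $t_i$. The statement about singularities of (2) is read as $\gamma>0$.*

*Proof:* Between samples, $A=0$ and $m$ is constant. The first term of $K_{i+1}$ is then the exact solution of (6). At $t_i$, let $m$ increase by $\Delta m=\lambda_{\min}(K_i)\ge0$. For every $p\in\mathbb R^4$, the jump satisfies

$$
\Delta(p^{\mathrm T}Hp)+|p|^2\Delta m=p^{\mathrm T}A_ip .
$$

This is the atomic counterpart of (8), and the jump $\Delta\Lambda=M_i$ is the counterpart needed in (5). All paths in the proofs remain continuous. Lemmas 3.2 and 3.3 therefore hold with Stieltjes integrals.

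Inequality (12) and the error bound in Lemma 4.2 are pointwise, so they apply to each sample. The function $y$ used in (18) has only downward jumps, and (20) holds as an inequality between measures. The remaining steps are unchanged. $\square$

*Remark 7.1.* The singular runs reported in Chapter 5 of [8] use $h=0.01$, $P_0=(9/\pi^2)I$ and three orthonormal directions with a noise level of $2.4^\circ$. Weights chosen from this level give $k_j\approx570$ and $h\|P_0M\|\approx10$. Near the true attitude, one forward Euler step of the gain equation then makes $P$ negative. Together with Proposition 3.1, this suggests that those failures come from the integration step, although the simulations have not been repeated here. The recursion (22) cannot fail in this way.

## 8 CONCLUSION

The GAME filter with isotropic sensor weights is the lowest eigenvector of a globally defined matrix flow. Comparing the true attitude with its mirror image about the estimate shows that the Kalman error ellipsoid is valid for the nonlinear problem at every error size. No estimator admits a smaller ellipsoid. The same comparison gives global exponential stability and robustness under the weakest uniform excitation condition, in continuous time and with sampled measurements. For this estimation problem, global stability and worst-case optimality are attained together by a finite-dimensional filter, without solving the HJB equation.

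## 9 IDEAS FOR FUTURE WORK

The following problems are not settled by these results:

- **Estimation of gyro bias**: By Theorem 5.1, the filter can be cascaded with any exponentially convergent bias estimator. A joint attitude and bias filter with a global optimality guarantee is not known.
- **Anisotropic weights and pose estimation**: The proofs use the fact that both error energies are quadratic forms in the quaternion. This fails for general weight matrices, and an extension to $\mathrm{SE}(3)$ requires a further argument.
- **White measurement noise**: The bounds here are deterministic. A sharp mean-square counterpart of (14) remains to be found.
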